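\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Que}[Thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\title{Cylinder knots, doubly slice knots and the rosette conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamm and Obermeyer showed that the quotient of a billiard knot in a cylinder
by its rotational symmetry is ribbon. We show that it is also doubly slice,
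and we give a necessary and sufficient condition for cylinder knots in terms
of braids. Their upper bound for the number of cylinder braids is attained in
a wide range of parameters, but is exponentially too large for infinitely many
others. Their conjecture on generalized rosette knots is true for at most five
strings and false for every larger number of strings.
\end{abstract}

\section{Introduction to cylinder knots}

A billiard knot is a closed billiard trajectory in a region of $\R^3$ which
does not meet itself. The case of the round cylinder was proposed by Jones and
Przytycki \cite{JP} and studied by Lamm and Obermeyer \cite{LO}. In this
article we strengthen the necessary condition of \cite{LO}, determine exactly
which braids occur, and settle the conjecture with which \cite{LO} ends.
Knots are unoriented and are considered up to mirror image.

\begin{Def}
A \emph{cylinder knot} is a billiard knot in $D^2\times[0,1]$. By \cite{LO} it
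is a curve $Z(s,n,m,\phi)$ of the following form, with $\gcd(s,n)=1$ and
$n\ge 2s+1$. Its projection is the star polygon with vertices
$e^{2\pi isk/n}$, parametrized by $t\in\R/\Z$ proportionally to arclength. Its
height is $g(mt+\phi)$, where $g(t)=2|t-\lfloor t\rfloor-\frac12|$.

The knot $K=Z(s,n,m)$ does not depend on $\phi$. It is invariant under the
rotation of order $d=\gcd(n,m)$ about the axis of the cylinder, and the
quotient $K^{(d)}$ is its \emph{factor knot}. We always assume $s\ge2$.
\end{Def}

The main theorem of \cite{LO} says that $K^{(d)}$ is ribbon; in fact it is a
symmetric union. It is also proved there that at most $(n+1)2^{s-3}$ braids
occur for given $s$ and $n$, and it is conjectured that every knot which is
the closure of a braid
$(\sigma_1^{\pm1}\sigma_2^{\pm1}\cdots\sigma_{s-1}^{\pm1})^k$ is a cylinder
knot. Lamm \cite{La} later deformed cylinder knots into billiard knots in a
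flat solid torus. These are the Lissajous toric knots of Soret and Ville
\cite{SV}, who computed their braids, proved the ribbon property and obtained
the bound $2g_4\le(s-1)(d-1)$ for their four-genus.

We prove the following.
\begin{itemize}
\item The factor knot is doubly slice, and $K$ is a cross-section of an
unknotted surface of genus $(s-1)(d-1)$ (Theorem \ref{ds}).
\item The cylinder knots are exactly the closures of certain explicit braids
which pass a finite arithmetic test. The test is empty if $n$ is prime or
$n\ge s(\log 2s)^{C'}$, for an absolute constant $C'$ (Theorem \ref{iff}).
\item In these cases exactly $(n+1)2^{s-3}$ braids occur. For infinitely many
other pairs $(s,n)$ fewer than $1.76^s$ occur (Theorems \ref{count} and
\ref{few}).
\item The conjecture holds for $s\le5$. It fails for every $s\ge6$ and every
$k$ prime to $s$ with $2\le k\le2s$. For prime $k$ it fails in no other case.
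The knot $8_2$ is a counterexample (Theorem \ref{rosette}).
\end{itemize}

\section{The braid of a cylinder knot}

Fix $s$ and $n$, and an odd integer $r$ with $rs\equiv1\pmod n$. The numbers
\[
x_b=\frac{\tan(\pi b/n)}{\tan(\pi s/n)},\qquad 0<b<s,
\]
are irrational \cite[proof of Proposition 2.5]{LO}.

The midpoint of the $k$-th chord of the star polygon has parameter
$(2k+1)/2n$ and polar angle $\pi s(2k+1)/n$. Starting there, a change of the
angle by $\pm\pi b/n$ changes the parameter by $\pm x_b/2n$. So the crossings
are the points where the second half of chord $k$ meets the first half of
chord $k+rb$, for $0<b<s$. Their parameters are
\begin{equation}\label{param}
t=\frac{2k+1+x_b}{2n},\qquad t'=\frac{2(k+rb)+1-x_b}{2n}.
\end{equation}
This crossing has polar angle $\pi(v+s+1)/n$ with $v=2sk+b-1$, and we call it
$(v,b)$. Here $v$ runs through the classes modulo $2n$ with $v\equiv b-1\pmod2$.
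We number the strings from the centre. Then $(v,b)$ contributes $\sigma_b$ to
the braid if the string moving outwards is on top, and $\sigma_b^{-1}$
otherwise.

\begin{Def}
For $\eta\in\{\pm1\}^{s-1}$ put $\eta^*_b=(-1)^{b-1}\eta_b$ and
\[
A_\eta=\prod_{b\text{ odd}}\sigma_b^{\eta_b},\qquad
B_\eta=\prod_{b\text{ even}}\sigma_b^{\eta_b}.
\]
For a fraction $q=a/c$ in lowest terms, $c>0$, put
$\lambda_v=(-1)^{\lfloor qv\rfloor}$ and
\[
W_q=A^{\lambda_0}B^{\lambda_1}A^{\lambda_2}\cdots B^{\lambda_{2c-1}} .
\]
We write $W_q(\eta)$ for the $s$-string braid obtained by substituting
$A_\eta,B_\eta$ for $A,B$.
\end{Def}

For example $W_0=AB$ and $W_{1/2}=ABA^{-1}B^{-1}$. The words $W_q$ are the
usual relators of two-bridge link groups, see \cite{KS,ORS}.

If $c\mid n$ and $\psi\notin\frac\pi c\Z$, let $D(q,\eta,\psi)$ be the diagram
on the star polygon in which $(v,b)$ has the sign
$\eta_b\sgn\sin(\pi qv+\psi)$. Two diagrams are \emph{equivalent} if they
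differ by an isometry of the cylinder. As in \cite[Section 4]{LO}, a
\emph{cylinder braid} is the class of the diagram of a cylinder knot.

\begin{Lem}\label{moves}
a) The class $D(q,\eta)$ of $D(q,\eta,\psi)$ does not depend on $\psi$. It
contains the closure of $W_q(\eta)^{n/c}$.

b) We have $D(q,\eta)=D(-q,\eta)=D(q,-\eta)=D(q+1,\eta^*)$.

c) There are exactly $(n+1)2^{s-3}$ classes $D(q,\eta)$.
\end{Lem}

\begin{proof}
a) A rotation by $2\pi/n$ changes $\psi$ by $2\pi q$. The reflection
$v\mapsto-v$ replaces $\psi$ by $-\psi$, and the reflection in a horizontal
plane adds $\pi$. Using the first two operations we can reach $0<\psi<\pi/c$,
and then $\sgn\sin(\pi qv+\psi)=\lambda_v$.

b) This follows from a) and the definition.

c) By b) we may take $0\le q\le\frac12$. Isometries only change $\psi$, so
suppose that $D(q,\eta,\psi)=D(q',\eta',\psi')$. The cyclic sequence of signs
with $b=1$ has $2qn$ sign changes, hence $q=q'$. Then $\eta_b\eta'_b$ depends
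only on the parity of $b$, so $\eta'$ is $\pm\eta$ or $\pm\eta^*$.

Suppose $\eta'\ne\pm\eta$. The two sequences $\sgn\sin(\pi qv+\psi)$ and
$\sgn\sin(\pi qv+\psi')$, $v\in\Z/2n$, then differ by the factor $\pm(-1)^v$.
Both have $2qn$ sign changes, so $2qn=2n-2qn$ and $q=\frac12$. Conversely
$D(\frac12,\eta)=D(\frac12,\eta^*)$ by b). Thus each
$q\in\frac1n\Z\cap[0,\frac12)$ gives $2^{s-2}$ classes. The value $q=\frac12$
occurs for even $n$, in which case $s\ge3$, and gives $2^{s-3}$ classes.
\end{proof}

The factorization of the crossing signs in the next proof is used in
\cite{La}. Soret and Ville \cite{SV} obtained a braid formula of the same kind
for Lissajous toric knots.

\begin{Prop}\label{form}
The cylinder braid of $Z(s,n,m)$ is $D(q,\eta)$, where
\[
q=\frac{mr}n,\qquad \eta_b=\sgn\sin\pi\xi_b(m),\qquad
\xi_b(m)=\frac{m(x_b-rb)}{n}.
\]
Hence $Z(s,n,m)$ is the closure of $W_q(\eta)^d$, and its factor knot is the
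closure of $W_q(\eta)$.
\end{Prop}

\begin{proof}
The value $g(t)$ is an increasing function of $\cos2\pi t$. So the sign of the
crossing \eqref{param} is the sign of
\[
\cos2\pi(mt+\phi)-\cos2\pi(mt'+\phi)
=-2\sin\bigl(\pi m(t+t')+2\pi\phi\bigr)\sin\pi m(t-t').
\]
We have $m(t-t')=\xi_b(m)$, which is irrational, and
$n(t+t')=2k+1+rb\equiv rv+r+1\pmod{2n}$. Therefore the sign is
$\eta_b\sgn\sin(\pi qv+\psi)$ with a constant $\psi$. The denominator of $q$
is $c=n/d$, and the curve is embedded exactly if $\psi\notin\frac\pi c\Z$.
\end{proof}

\begin{Rem}\label{pillow}
We recall the geometric meaning of $W_q$. Let $P$ be the quotient of $\R^2$ by
the group generated by the half-turns about the points of $\Z^2$. It is a
2-sphere with four \emph{corners}, the images of $\Z^2$. The lines
$\{0\}\times\R$ and $\{1\}\times\R$ project to two disjoint arcs which join the
corners in pairs. We label them $A$ and $B$. At a point $(v,y)$ we co-orient
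them by $\sgn(\sin\pi y)\,\partial_v$, which is invariant under the group.

The segment $y=qv+\frac1{2c}$, $0\le v\le2c$, projects to a simple closed
curve $\alpha_q$ which avoids the corners. Recording its signed intersections
with the two arcs gives the word $W_q$.
\end{Rem}

\section{A stronger necessary condition}

\begin{Def}
A closed connected orientable surface $F$, smoothly embedded in $S^4$, is
\emph{unknotted} if it bounds a handlebody. A \emph{cross-section} of $F$ is a
transverse intersection with an equatorial $S^3$. The \emph{double slice
genus} $g_{ds}(K)$ is the least genus of an unknotted surface with
cross-section $K$ \cite{LM}. The knot $K$ is \emph{doubly slice} if
$g_{ds}(K)=0$.
\end{Def}

Clearly $g_{ds}\ge2g_4$. A symmetric union need not be doubly slice. In
general its double slice genus is bounded by the number of twist regions on
the axis \cite{BF}, which gives $s-1$ for factor knots. We show that all factor
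knots with the same $\eta$ are cross-sections of one unknotted sphere.

We use the simplest case of Kamada's charts \cite{Ka1,Ka2}. Take finitely many
disjoint co-oriented arcs in $S^2$, called \emph{free edges}, each labelled by
a generator $\sigma_b$. They determine a closed orientable surface
\[
F\subset S^2\times D^2\subset\partial(D^3\times D^2)=S^4 .
\]
The projection $F\to S^2$ has degree $s$ and one simple branch point over each
endpoint of an edge. Over a closed curve transverse to the edges lies the
closed braid which is read off from the intersections. Kamada showed that a
surface given by free edges alone is unknotted.

\begin{Prop}\label{section}
For all $q$, $\eta$ and $d\ge1$, the closure of $W_q(\eta)^d$ is a
cross-section of an unknotted surface of genus $(s-1)(d-1)$.
\end{Prop}

\begin{proof}
On the sphere $P$ replace the arc $A$ by close parallel copies, one labelled
$\sigma_b$ for each odd $b$. Do the same for $B$ and the even $b$. Reverse the
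co-orientation of the copies with $\eta_b=-1$. We obtain $s-1$ free edges, and
by Remark \ref{pillow} the braid read along $\alpha_q$ is $W_q(\eta)$.

Choose a point off the edges on each side of $\alpha_q$, and take the $d$-fold
cyclic cover of $P$ branched at these two points. It is a 2-sphere carrying
$d(s-1)$ free edges. The preimage $\alpha$ of $\alpha_q$ is a simple closed
curve along which we read $W_q(\eta)^d$. Let $F$ be the surface given by these
edges. It is unknotted, and it is connected because all labels occur. Its
Euler characteristic is $2s-2d(s-1)$, so its genus is $(s-1)(d-1)$.

The curve $\alpha$ is isotopic to a great circle. So it bounds a disk
$\Delta\subset D^3$ for which $\partial(\Delta\times D^2)$ is an equatorial
3-sphere up to isotopy. This 3-sphere is the union of the solid tori
$\alpha\times D^2$ and $\Delta\times S^1$. It meets $F$ in the part of $F$
over $\alpha$, which is the closure of $W_q(\eta)^d$.
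\end{proof}

Together with Proposition \ref{form} this gives:

\begin{Thm}\label{ds}
Let $K=Z(s,n,m)$ be a cylinder knot and $d=\gcd(n,m)$. Then the ribbon knot
$K^{(d)}$ is doubly slice, and
\[
g_{ds}(K)\le(s-1)(d-1).
\]
In particular the first homology of the double branched cover of $K^{(d)}$ has
the form $G\oplus G$.
\end{Thm}

\begin{proof}
Only the last statement remains. The double cover of $S^4$ branched along an
unknotted sphere is $S^4$, so the double branched cover of $K^{(d)}$ embeds in
$S^4$. The first homology of a rational homology 3-sphere in $S^4$ is a direct
double \cite{Ha}.
\end{proof}

The inequality is an equality for the torus knots $Z(s,n,n)$, since these have
$2g_4=(s-1)(n-1)$.

We recall Murasugi's congruence \cite{Mu}. If $K$ has prime period $p$, with
quotient $\bar K$ and linking number $\ell>0$ with the axis, then up to a unit
\begin{equation}\label{mura}
\Delta_K(t)\equiv(1+t+\dots+t^{\ell-1})^{p-1}\Delta_{\bar K}(t)^p\pmod p .
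\end{equation}

\begin{Cor}
A cylinder knot is periodic or doubly slice. Not every ribbon knot is a
cylinder knot.
\end{Cor}

\begin{proof}
The first statement is contained in the theorem. Suppose that the ribbon knot
$6_1$ is $Z(s,n,m)$. Its double branched cover has homology $\Z/9$, so $d>1$.
Its Alexander polynomial has degree 2, so \eqref{mura} gives $s\le3$. But its
braid index is 4.
\end{proof}

\begin{Rem}
The Lissajous toric knot with parameters $s,n,m$ is the quotient of
$Z(s,jn,jm)$ by the rotation of order $j$, for large $j$ prime to $s$
\cite[Theorem 4.4.2]{La}. So Proposition \ref{section} applies to it. It is
doubly slice if $\gcd(n,m)=1$, and in the four-genus bound of \cite{SV} one can
replace $2g_4$ by $g_{ds}$.
\end{Rem}

\section{A necessary and sufficient condition}

We now determine which pairs $(q,\eta)$ occur in Proposition \ref{form}. Put
$x=(x_1,\dots,x_{s-1})$ and
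$\Lambda=\{\ell\in\Z^{s-1}:\ell\cdot x\in\Z\}$.

\begin{Def}
Let $q\in\frac1n\Z$, and choose $m_0>0$ with $m_0r\equiv nq\pmod{2n}$. The pair
$(q,\eta)$ is \emph{admissible} for $(s,n)$ if there is $y\in[0,2]^{s-1}$ with
\[
\eta_b\sin\pi y_b>0\ \text{ for all }b,\qquad
\ell\cdot y\equiv\ell\cdot\xi(m_0)\pmod2\ \text{ for all }\ell\in\Lambda .
\]
\end{Def}

This is a finite test. A basis of $\Lambda$ is found by linear algebra in the
$n$-th cyclotomic field, and the numbers $\ell\cdot\xi(m_0)$ are rational. What
remains are finitely many rational systems of linear equations and
inequalities.

\begin{Lem}\label{kron}
The pair $(q\bmod2,\eta)$ arises in Proposition \ref{form} from some $m$ if and
only if it is admissible.
\end{Lem}

\begin{proof}
As $r$ is prime to $2n$, the class of $q$ modulo 2 arises exactly from the
numbers $m=m_0+2nj$. For these $\xi(m)\equiv\xi(m_0)+2jx\pmod2$. By Kronecker's
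theorem the points $2jx$, $j\ge0$, are dense in the subgroup of
$(\R/2\Z)^{s-1}$ annihilated by $\Lambda$, and this subgroup contains $2jx$ for
all $j$. The conditions $\eta_b\sin\pi y_b>0$ are open.
\end{proof}

Next we show that $\Lambda$ is usually zero. Write $\zeta_f=e^{2\pi i/f}$. For
$0\ne t\in\Q/\Z$ let
\[
\kappa(t)=i\cot\pi t=\frac{1+e^{2\pi it}}{1-e^{2\pi it}} .
\]
The Galois automorphism $\tau_j$ which raises roots of unity to the $j$-th
power maps $\kappa(t)$ to $\kappa(jt)$. Whenever all terms are defined,
\begin{equation}\label{distr}
i\tan\pi t=\kappa(t)-2\kappa(2t),\qquad
\sum_{j\bmod p}\kappa(t+j/p)=p\,\kappa(pt).
\end{equation}
We use the theorem of Chowla and Okada \cite{Ok}: for $f\ge3$, the
$\varphi(f)/2$ numbers $\kappa(j/f)$ with $0<j<f/2$ and $\gcd(j,f)=1$ are
linearly independent over $\Q$. Let $\omega(n)$ be the number of distinct prime
factors of $n$.

\begin{Prop}\label{indep}
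There is an absolute constant $C$ with the following property. If
\begin{equation}\label{range}
n\text{ is prime}\qquad\text{or}\qquad n\ge(2\omega(n))^C s,
\end{equation}
then the numbers $\tan(\pi b/n)$, $1\le b\le s$, are linearly independent over
$\Q$. In particular $\Lambda=0$.
\end{Prop}

\begin{proof}
For prime $n$ we have $i\tan(\pi b/n)=(1-2\tau_2)\kappa(b/n)$, and $1-2\tau_2$
is invertible because $\tau_2$ has finite order. So consider the second case.
Put $\delta=2s/n$, which we may assume to be less than $\frac16$, and suppose
that there is a non-trivial relation. We write $|t|$ for the distance from $t$
to $0$ in $\R/\Z$.

\medskip
1) \emph{Reduction to one denominator.}
By \eqref{distr} we get a relation $\sum_t h(t)\kappa(t)=0$. Here $h$ is an odd
rational-valued function on $\frac1n\Z/\Z$, supported in $0<|t|\le\delta$. It
is non-zero at $2b/n$ for the largest $b$ in the original relation.

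For each $t$ whose order is $2$ modulo $4$ we substitute
$\kappa(t)=2\kappa(2t)-\kappa(t+\frac12)$. The terms $\kappa(t+\frac12)$ cannot
cancel, so the new odd function $h$ is still non-zero. Each $t$ in its support
either has order divisible by 4 and $|t|\le\delta$, or has odd order and
$|2t|\le4\delta$. Let $f\ge3$ be the largest order which occurs, and put
$u(j)=h(j/f)$ for $j\in(\Z/f)^\times$.

For a squarefree divisor $e$ of $f$ let $H_e$ be the kernel of
$(\Z/f)^\times\to(\Z/\frac fe)^\times$, and let $E_e$ be the operator which
averages over $H_e$. The $E_e$ are commuting orthogonal projections, and $H_e$
is the direct product of the $H_p$ with $p\mid e$ prime. We have
$|H_p|\ge\max(2,p-1)$, because $f\not\equiv2\pmod4$.

For $k\mid n$ let $\operatorname{Tr}_k$ be the normalized trace from
$\Q(\zeta_n)$ onto $\Q(\zeta_k)$. Apply
$\prod_{p\mid f}(\operatorname{Tr}_f-\operatorname{Tr}_{f/p})$ to the relation.
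If $t$ has order less than $f$, then $\operatorname{Tr}_f\kappa(t)$ lies in
some $\Q(\zeta_{f/p})$, so this term disappears. The theorem of Chowla and
Okada now gives
\begin{equation}\label{proj}
\prod_{p\mid f}(1-E_p)\,u=0 .
\end{equation}
If $f$ is odd we replace $u(j)$ by $u(j/2)$, which preserves \eqref{proj}. In
both cases $u$ is then supported in $|j/f|\le4\delta$. We normalize
$\sum_ju(j)^2=1$.

\medskip
2) \emph{A sieve.}
Within a coset of $H_e$ the points $j/f$ differ by multiples of $1/e$. So a
coset contains at most $8\delta e+1$ points of the support of $u$. Hence
\begin{equation}\label{inner}
\langle E_eu,u\rangle=\frac1{|H_e|}\ \text{ if }8\delta e<1,\qquad
\langle E_pu,u\rangle\le\frac{8\delta p+1}{|H_p|}\le16\delta+\frac2p .
\end{equation}

The fundamental lemma of sieve theory \cite[Lemma 6.3]{IK}, in dimension one,
gives absolute constants $C_1\ge1$ and $c_1>0$ with the following property. For
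$z\ge2$ let $f_z$ be the product of the primes $p<z$ dividing $f$. There are
real weights $w_e$, $e\mid f_z$, which vanish for $e>z^{C_1}$, such that
$w_1=1$, $\sum_{e\mid k}w_e\le0$ for $1<k\mid f_z$, and
\[
\sum_e\frac{w_e}{|H_e|}\ge\frac12\prod_{p\mid f_z}\Bigl(1-\frac1{|H_p|}\Bigr)
\ge\frac{c_1}{\log z}.
\]
On a common eigenspace each $E_p$ is $0$ or $1$. Therefore
\[
\prod_{p\mid f}(1-E_p)\ \ge\ \sum_ew_eE_e-\sum_{p\mid f,\ p\ge z}E_p
\]
as symmetric operators. If $8\delta z^{C_1}<1$, then \eqref{proj} and
\eqref{inner} give
\[
0\ge\frac{c_1}{\log z}-\frac{4\omega(n)}z .
\]
This is false for $z=C_2\,\omega(n)^2$ with a large absolute constant $C_2$.
For this $z$ the condition $8\delta z^{C_1}<1$ follows from \eqref{range} if
$C$ is large.
\end{proof}

Since $\omega(n)\le\log_2n$, condition \eqref{range} holds for all
$n\ge s(\log2s)^{C'}$, with another absolute constant $C'$. We collect the
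results of this section.

\begin{Thm}\label{iff}
a) A knot is a cylinder knot if and only if it is the closure of an $s$-string
braid $W_{a/c}(\eta)^d$, where $n=cd$ is prime to $s$, $n\ge2s+1$, and
$(a/c,\eta)$ is admissible for $(s,n)$.

b) If $n$ satisfies \eqref{range}, every pair is admissible.

c) The factor knots of cylinder knots are exactly the closures of the braids
$W_{a/c}(\eta)$ with $\gcd(c,s)=1$ and arbitrary $\eta\in\{\pm1\}^{s-1}$.
\end{Thm}

\begin{proof}
Part a) follows from Proposition \ref{form} and Lemma \ref{kron}, and b) from
Proposition \ref{indep}. For c) choose $d$ large and prime to $s$.
\end{proof}

\section{The number of cylinder braids with given $s$ and $n$}

Lemma \ref{moves} c) and Theorem \ref{iff} b) show that the upper bound of
\cite{LO} is attained in the range \eqref{range}.

\begin{Thm}\label{count}
If $n$ satisfies \eqref{range}, there are exactly $(n+1)2^{s-3}$ cylinder
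braids with parameters $s$ and $n$.\qed
\end{Thm}

One might expect the same for all $s$ and $n$. This is false, so admissibility
is a real restriction on the braids. The index estimate in the following proof
is modelled on those of Sinnott \cite{Si}.

\begin{Thm}\label{few}
Let $n$ be the product of all primes $p\le z$ and let $s=\frac n2-2$. If $z$ is
large, there are fewer than $1.76^s$ cylinder braids with parameters $s$ and
$n$.
\end{Thm}

\begin{proof}
Note that $\gcd(s,n)=1$. Let $V$ be the space of purely imaginary elements of
$\Q(\zeta_n)$. It has dimension $\nu=\varphi(n)/2$, and the $\kappa(j/n)$ with
$0<j<n/2$ and $\gcd(j,n)=1$ form a basis. Let $M_0$ be the lattice they span.

\medskip
1) \emph{A lattice containing the tangents.}
For $p\mid n$ let $N_p$ be the sum of the $p-1$ Galois automorphisms which fix
$\zeta_{n/p}$. Let $\hat\tau_p$ be an automorphism with
$\zeta_{n/p}\mapsto\zeta_{n/p}^p$. The operator
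\[
T_p=(p\hat\tau_p-1)^{-1}N_p=\sum_{k\ge1}p^{-k}\hat\tau_p^{-k}N_p
\]
is a convex combination of Galois automorphisms. If $t\ne0$ has order dividing
$n/p$, then \eqref{distr} gives $\kappa(t)=T_p\kappa(t+\frac1p)$. So each of
the numbers
\[
\theta_b=i\tan(\pi b/n)=\kappa(\tfrac12-\tfrac bn)
\]
is, up to sign, the image of a basis vector under a product of distinct $T_p$.
In particular it is a convex combination of the basis vectors and their
negatives.

Let $p_1,p_2,\dots$ be the prime factors of $n$ and put
$M_k=M_{k-1}+T_{p_k}M_{k-1}$. These lattices are Galois invariant, and the last
one, $M$, contains all $\theta_b$. For $p=p_k$ the lattice $T_pM_{k-1}$ has
rank at most $\nu/(p-1)$. Its image under $p\hat\tau_p-1$ lies in $M_{k-1}$,
and the eigenvalues of $p\hat\tau_p-1$ have modulus at most $p+1$. Hence
$[M_k:M_{k-1}]\le(p+1)^{\nu/(p-1)}$. By Mertens' theorems,
\[
\log[M:M_0]\le\frac n2\prod_{p\le z}\Bigl(1-\frac1p\Bigr)
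\sum_{p\le z}\frac{\log(p+1)}{p-1}=(e^{-\gamma}+o(1))\,s ,
\]
where $\gamma$ is Euler's constant.

\medskip
2) \emph{Counting sign vectors.}
Each $m$ defines a homomorphism $\chi\colon M\to\R/2\Z$ by
$\chi(\theta)=m\theta/(n\theta_s)$. By Proposition \ref{form},
$\eta_b=\sgn\sin\pi(\chi(\theta_b)-qb)$. Let $y\colon V\to\R$ be a linear map
which lifts $\chi$ on $M_0$ and has values in $[-1,1]$ on the basis. Then
$|y(\theta_b)|\le1$ for all $b$, and $\chi-y$ is one of the $[M:M_0]$
characters of $M/M_0$.

Fix this character and one of the $2n$ values of $q$ modulo 2. Then $\eta_b$ is
determined by the position of $y\in\R^\nu$ relative to at most three
hyperplanes, on none of which it lies. Now $3s$ hyperplanes cut $\R^\nu$ into
at most $(3es/\nu)^\nu$ regions. This is $e^{o(s)}$, because $\nu/s\to0$. So
there are at most $\exp((e^{-\gamma}+o(1))s)$ cylinder braids, and
$\exp(e^{-\gamma})=1.753\ldots$
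\end{proof}

\section{Generalized rosette knots}

\begin{Def}
Let $\eps\in\{\pm1\}^{s-1}$ and $\gcd(k,s)=1$. The \emph{generalized rosette
knot} $R(\eps,k)$ is the closure of
$(\sigma_1^{\eps_1}\cdots\sigma_{s-1}^{\eps_{s-1}})^k$.
\end{Def}

These knots are also known as spiral knots \cite{Bl}. Reordering the factors of
$\sigma_1^{\eps_1}\cdots\sigma_{s-1}^{\eps_{s-1}}$ gives a conjugate braid, so
$R(\eps,k)$ is the closure of $W_0(\eps)^k$. Theorem \ref{iff} can be applied to
this braid only if $k>2s$. For smaller $k$ we need a braid $W_q(\eta)$ with a
large denominator which is conjugate to $W_0(\eps)^{\pm1}$. The next lemma
produces such braids by an idea of Ohtsuki, Riley and Sakuma \cite{ORS}.

\begin{Lem}\label{twist}
Suppose that $W_{a/c}(\eps)=1$ for some $a>0$ and some multiple $c$ of $s$.
Then $R(\eps,k)$ and $R(\eps^*,k)$ are cylinder knots for all $k$ prime to $s$.
\end{Lem}

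\begin{proof}
Reading intersections as in Remark \ref{pillow} defines a homomorphism from the
fundamental group of $P$ minus its corners to the braid group. It kills
$\alpha_{a/c}$. So a Dehn twist along $\alpha_{a/c}$ does not change the
conjugacy class of the image of a closed curve.

The powers of this twist are induced by the linear maps
$w\mapsto w+2j\det(w,(c,a))\,(c,a)$. They take the slope $0$ to
$q_j=2ja^2/(1+2jac)$. Hence $W_{q_j}(\eps)$ is conjugate to
$W_0(\eps)^{\pm1}$. The number $n=(1+2jac)k$ is prime to $s$ and satisfies
\eqref{range} for large $j$, so Theorem \ref{iff} applies. For $\eps^*$ use
$W_{q+1}(\eps^*)=W_q(\eps)$.
\end{proof}

\begin{Prop}\label{small}
The knot $R(\eps,k)$ is a cylinder knot in the following cases:

a) $\eps_b=\sgn\sin(\pi ab/s)$ for some $a>0$ prime to $s$;

b) $s\le5$.
\end{Prop}

\begin{proof}
a) The strings of the pure braid $W_{a/s}(\eps)$ can be labelled by $\Z/s$ so
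that the crossing $(v,b)$ is formed by the string $j=(v-b+1)/2$, moving
outwards, and the string $j+b$. Give string $j$ the constant height
$\cos(\pi a(2j-1)/s+\psi)$, with small $\psi>0$. The height difference at
$(v,b)$ is $2\sin(\pi av/s+\psi)\sin(\pi ab/s)$, which has the required sign
$\lambda_v\eps_b$. So the strings lie in distinct parallel planes and
$W_{a/s}(\eps)=1$. Lemma \ref{twist} applies.

b) Negating or reversing $\eps$ does not change the knot. Up to these
operations and $\eps\mapsto\eps^*$, the only vectors not covered by the proof
of a) are $(-,+,+)$ and $(-,+,+,+)$. We check the hypothesis of Lemma
\ref{twist} for them, writing $b$ for $\sigma_b$ and $\bar b$ for
$\sigma_b^{-1}$.

For $(-,+,+)$ we have $A=\bar13$, $B=2$ and $W_{3/8}=AQA^{-1}Q^{-1}$, where
\begin{align*}
Q&=BAB^{-1}A^{-1}B^{-1}AB=2\bar13\bar2\,(1\bar3\bar2\bar13)\,2
=2\bar1\,(3\bar2\bar3\bar2)\,\bar1232\\
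&=(2\bar1\bar2)\,\bar3\bar1\,323=\bar1\bar21\,\bar123=\bar13=A .
\end{align*}
So $W_{3/8}(\eps)=1$.

For $(-,+,+,+)$ we have $A=\bar13$, $B=24$ and $W_{3/10}=AQA^{-1}Q^{-1}$, where
$Q=B(ABA^{-1})B^{-1}(A^{-1}BA)B$. The braid relations give
\[
ABA^{-1}=321\bar24\bar3,\quad A^{-1}BA=\bar3\bar21243,\quad
\bar24\bar3\bar2\bar4\bar3\bar2=\bar2\bar3\bar4\bar2\bar3
=\bar3\bar2\bar4\bar3\bar4 .
\]
Therefore
\[
Q=(24321\bar3)\,\bar2\bar4\,(\bar3\bar4124324)=4321\,\bar2\bar4\,1234
=\bar1\bar3\,43211234 .
\]
The braid $43211234$ commutes with $\sigma_1$ and $\sigma_3$, so
$W_{3/10}(\eps)=1$.
\end{proof}

The case $a=1$ gives all torus knots. Passing to $\eps^*$, it also gives a new
proof of the theorem of \cite{LO} that rosette knots are cylinder knots.

\medskip
For $s\ge6$ we distinguish braids by the reduced Burau representation at
$t=-1$. In it $\sigma_b$ acts on $u\in\C^{s-1}$ by adding
$(-1)^{b-1}(u_{b-1}+u_{b+1})$ to the coordinate $u_b$, where $u_0=u_s=0$.
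Define the matrix $J_\eta$ by $(J_\eta u)_b=\eta_b(u_{b-1}+u_{b+1})$. Its norm
is less than 2.

Let $u$ be an eigenvector of $J_\eta$ with eigenvalue $x\ne0$. The parts of $u$
with odd and with even indices span an invariant plane, on which
\begin{equation}\label{plane}
A_\eta=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
B_\eta=\begin{pmatrix}1&0\\-x&1\end{pmatrix}.
\end{equation}
Conversely, let $A_\eta B_\eta u=\zeta u$ with $u\ne0$ and $\zeta\ne1$.
Comparing odd and even coordinates in $B_\eta u=\zeta A_\eta^{-1}u$ shows that
$2-\zeta-\zeta^{-1}$ is an eigenvalue of $J_\eta^2$. Hence
\begin{equation}\label{four}
|2-\zeta-\zeta^{-1}|<4\quad\text{for every eigenvalue $\zeta$ of }W_0(\eta).
\end{equation}

For Farey neighbours $q,q'\in[0,1]$ let $q\oplus q'$ be their mediant and
$q\ominus q'$ their other common neighbour. The next lemma is known from the
theory of the Riley slice \cite{ASWY,KS}. We include a proof.

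\begin{Lem}\label{trace}
For $x\in\C$ there is a function $\Phi=\Phi_x$ on $(\Q\cap[0,1])\cup\{\infty\}$
with $\Phi(\infty)=0$, $\Phi(0)=x$, $\Phi(1)=ix$ and
\begin{equation}\label{rec}
\Phi(q\oplus q')=\Phi(q)\Phi(q')-\Phi(q\ominus q'),
\end{equation}
such that $\tr W_q=2-\Phi(q)^2$ for the matrices \eqref{plane}. Its values
$X,Y,Z$ at three mutual neighbours satisfy $X^2+Y^2+Z^2=XYZ$.
\end{Lem}

\begin{proof}
Put $E_{\pm1}=\left(\begin{smallmatrix}\pm x&-1\\1&0\end{smallmatrix}\right)$,
$E=E_1$ and $T=\operatorname{diag}(i,-i)$. For $q=a/c$ let
$n_v=\lfloor qv\rfloor$ and $V_q=\prod_{v=0}^{c-1}ET^{n_{v+1}-n_v}$. We have
$A^\lambda B^{\lambda'}=-E_\lambda E_{\lambda'}$ and
$E_{\lambda_v}=(-1)^{n_v}T^{n_v}ET^{-n_v}$. Since $n_{v+c}=n_v+a$, this gives
\[
W_q=(-1)^{c+ac+a}V_q^2=-V_q^2 .
\]
Let $\Phi(q)=\tr V_q$. The word $V_q$ is the Christoffel word of slope $q$ in
$E$ and $ET$, so $V_{q\oplus q'}=V_qV_{q'}$ for neighbours $q<q'$. It follows
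that $V_q^{-1}V_{q'}$ is conjugate to $V_{q\ominus q'}^{\pm1}$, with
$V_\infty=T$. Now \eqref{rec} is the trace identity in $SL_2(\C)$. The cubic
equation holds for $\infty,0,1$ and is preserved by \eqref{rec}.
\end{proof}

Define polynomials by $U_{-1}=F_{-1}=0$, $U_0=F_0=1$,
$U_{j+1}=xU_j-U_{j-1}$ and $F_{j+1}=yF_j+F_{j-1}$. Then $U_j(iy)=i^jF_j(y)$,
and \eqref{rec} gives $\Phi_x(1/j)=ixU_{j-1}(x)$. The first step of the next
proof is Bowditch's growth argument \cite{Bo}.

\begin{Lem}\label{growth}
a) If $x\ge1$ and $xU_{j-1}(x)U_j(x)\ge1$, then $|\Phi_x|\ge2$ on
$(\frac1{j+1},\frac1j)$.

b) If $y>0$, $j\ge2$ is even and $yF_j(y)\ge2$, then $|\Phi_{iy}|\ge2$ on
$(0,\frac1j)$.
\end{Lem}

\begin{proof}
Call neighbours $w,w'$ \emph{large} if $|\Phi(w)|,|\Phi(w')|\ge2$ and
$|\Phi(w\ominus w')|$ is at most the maximum of these two numbers. By
\eqref{rec}, $|\Phi(w\oplus w')|$ is then at least this maximum. So the two new
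pairs are large, and by induction $|\Phi|\ge2$ between $w$ and $w'$.

Let $(q,q')$ be the interval in a) or b). Put $X=\Phi(q\oplus q')$,
$Y=\Phi(q)$ and $Z=\Phi(q')$. In the two cases $(X,Y,Z)$ is
\[
(-x^2U_{j-1}U_j-x,\ ixU_j,\ ixU_{j-1})\quad\text{or}\quad
(-i^jyF_j,\ iy,\ -i^{j-1}yF_{j-1}).
\]
So $Y$ and $Z$ are purely imaginary, $X$ is real, $XYZ>0$ and $|X|\ge2$. The
cubic equation becomes $|X|^2=|XYZ|+|Y|^2+|Z|^2$.

Let $q_0=q'$, $q_{l+1}=q\oplus q_l$ and $\Phi_l=\Phi(q_l)$, so that
$\Phi_{l+1}=Y\Phi_l-\Phi_{l-1}$. The numbers $t_l=Y\Phi_l/\Phi_{l-1}$ are
negative, because $t_1=XYZ/Z^2$ and $t_{l+1}=Y^2(1-1/t_l)$. Hence
$|\Phi_{l+1}|=|Y\Phi_l|+|\Phi_{l-1}|$. The cubic equation gives $|X|\ge|Y|$ and
$|\Phi_2|=|XY|+|Z|\ge|X|$. Thus $|\Phi_l|\ge|X|$ for all $l\ge1$, and the pairs
$q_{l+1},q_l$ with $l\ge1$ are large. They cover $(q,q\oplus q']$. Exchanging
$q$ and $q'$ covers the rest of the interval.
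\end{proof}

Call $\eps$ \emph{exceptional} if $s\ge7$ and $\eps$ has exactly one negative
entry, or if $s=6$ and $\eps=(+,-,+,+,+)$.

\begin{Prop}\label{nonconj}
Let $\eps$ be exceptional, let $\eta$ have exactly one negative entry, and let
$q\in(0,1)$ have even numerator. Then $W_q(\eta)$ is not conjugate to
$W_0(\eps)^{\pm1}$.
\end{Prop}

\begin{proof}
By \eqref{four} and Lemma \ref{trace} it suffices to find a non-zero eigenvalue
$x$ of $J_\eta$ with $|\Phi_x(q)|\ge2$. Note that $q$ is not of the form $1/j$.
Let the negative entry of $\eta$ have $p$ entries before it and $p'$ after it,
so that $p+p'=s-2$. The characteristic polynomial of $J_\eta$ is
\begin{equation}\label{char}
xU_pU_{p'}+U_{p-1}U_{p'}+U_pU_{p'-1}.
\end{equation}
It is symmetric in $p$ and $p'$, so assume $p\le p'$. For $y>0$ the number $iy$
is a root if
\begin{equation}\label{imag}
y=\frac{F_{p-1}(y)}{F_p(y)}+\frac{F_{p'-1}(y)}{F_{p'}(y)} .
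\end{equation}
The right side tends to $0$ as $y\to\infty$.

\medskip
\emph{First case: $p\ge1$.}
At $y=1$ both fractions in \eqref{imag} are quotients of consecutive Fibonacci
numbers, hence at least $\frac12$. So there is a root $iy$ with $y\ge1$. Lemma
\ref{growth} b) with $j=2$ settles $q<\frac12$.

For $q>\frac12$ we use Lemma \ref{growth} a) with $j=1$, which needs a real
root $x\ge1$. If $p=p'=2$, then $x=1$ is a root. Otherwise $p'\ge3$. For large
$x$ the symmetric matrix $\operatorname{diag}(\eta)(x-J_\eta)$ has one negative
eigenvalue, and its other eigenvalues are positive. For $x=1$ it is negative
semidefinite on the plane spanned by $e_{p+1}$ and $e_{p+3}+e_{p+4}$. So its
second smallest eigenvalue vanishes for some $x\ge1$.

\medskip
\emph{Second case: $p=0$ and $s\ge7$.}
For $x=2\cos\vartheta$ the polynomial \eqref{char} equals
$(\sin s\vartheta+2\sin(s-2)\vartheta)/\sin\vartheta$. It has a root with
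$\frac\pi s<\vartheta<\frac\pi{s-2}$. At this root $x>\sqrt2$, and $U_j\ge1$
for $0\le j\le s-4$. From $xU_{s-2}=-U_{s-3}$ and
$U_{s-3}^2-U_{s-4}U_{s-2}=1$ we also get
\[
xU_{s-4}U_{s-3}=\frac{x^2(x^2+1)}{2x^2+1}>1 .
\]
So Lemma \ref{growth} a) applies for $1\le j\le s-3$ and settles
$q>\frac1{s-2}$.

Let $s\ge8$. The quotients $F_{j-1}/F_j$ are the convergents of
$1/(y+1/(y+\cdots))$, so they are at least $F_3/F_4$ for $j\ge4$. At $y=0.6$ we
have $F_3/F_4=1.416/2.2096>y$. So \eqref{imag} has a solution $y>0.6$, and
$yF_6(y)>0.6\cdot3.85>2$. Lemma \ref{growth} b) settles $q<\frac16$.

For $s=7$ the polynomial \eqref{char} is $x^6-3x^4+1$. It has a root $iy$ with
$y^2>0.53$, and $yF_4(y)>0.72\cdot2.87>2$. Lemma \ref{growth} b) settles
$q<\frac14$.

\medskip
\emph{Third case: $p=0$ and $s=6$.}
Here we compare number fields instead. The polynomial \eqref{char} is
$x(x^4-2x^2-1)$. So $\C^5$ is the sum of the kernel of $J_\eta$, on which
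$A_\eta$ and $B_\eta$ act trivially, and of two planes \eqref{plane} with
$x^2=1\pm\sqrt2$. On such a plane $\tr W_q$ is an integral polynomial in $x^2$.
Hence $2-\zeta-\zeta^{-1}\in\Q(\sqrt2)$ for every eigenvalue $\zeta$ of
$W_q(\eta)$. For $\eps$ the polynomial \eqref{char} is $x(x^4-3)$. So
$W_0(\eps)$ has an eigenvalue with $2-\zeta-\zeta^{-1}=\sqrt3$.
\end{proof}

To pass from braids to knots we have to exclude other periods and other axes.
We use Morton's theorem \cite{Mo}: the link formed by a closed braid and its
axis, with the axis distinguished, determines the braid up to conjugation,
reversal and mirror image. For $W_0(\eps)$ these operations only give
conjugates of $W_0(\eps)^{\pm1}$.

\begin{Lem}\label{rigid}
Let $s\ge6$ and $k\ge2$, and let $\eps$ have exactly one negative entry.
Suppose that $R(\eps,k)=Z(s',n,m)$, with cylinder braid $D(q,\eta)$. Then
$s'=s$, $\gcd(n,m)=k$, and $W_q(\eta)$ is conjugate to $W_0(\eps)^{\pm1}$.
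\end{Lem}

\begin{proof}
Write $K=R(\eps,k)$ and $d=\gcd(n,m)$. The slice-Bennequin inequality \cite{Ru}
gives
\begin{equation}\label{benn}
2g_4(R(\eps,j))\ge j(s-3)-s+1>0\qquad\text{for }j\ge2 .
\end{equation}
So $K$ is not slice, and $d>1$. Let $\rho$ be the rotation of order $k$ of the
rosette, with axis $h$. Let $\rho'$ be the rotation of order $d$ of the
cylinder, with axis $h'$.

\medskip
1) \emph{The link $L=(K\cup h)/\rho$ is a hyperbolic two-bridge link.}
Draw the closure of $\sigma_1^{\eps_1}\cdots\sigma_{s-1}^{\eps_{s-1}}$ around a
vertical axis, with the positions of the strings as heights. The height then
has a single maximum. So $K/\rho$ is unknotted and $L$ is a two-bridge link.
If $k=2$, then $K$ is a two-bridge knot.

By \cite{Me}, $L$ is hyperbolic unless it is the $(2,2s)$ torus link. That link
is the closure of $\sigma_1\cdots\sigma_{s-1}$ together with its axis. It is
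excluded by Morton's theorem, since $W_0(\eps)$ has exponent sum $s-3$.

\medskip
2) \emph{The knot $K$ is hyperbolic.}
The complement of $K\cup h$ covers that of $L$, so it is hyperbolic. If $K$
were a torus knot, $h$ would be an exceptional fibre and this complement would
be Seifert fibred.

Suppose that $K$ is a satellite. Then $k\ge3$, as two-bridge knots are not
satellites. By \cite{MS} the characteristic tori of $K$ can be chosen as a
$\rho$-invariant family. Each of them meets $h$, since otherwise it would be
essential in the complement of $K\cup h$. So it is invariant. As $\rho$
preserves the side containing $K$, the torus is transverse to $h$. Its quotient
is a sphere with $j$ cone points of order $k$, where $j(1-\frac1k)=2$. The
number $j$ is even, because it counts the intersections of a sphere with a
circle in $S^3$. This forces $k=2$, a contradiction.

\medskip
By the orbifold theorem \cite{BP} and Mostow rigidity we may now conjugate
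$\rho$ and $\rho'$ to isometries of the complement of $K$. The isometries which
preserve the orientations of $S^3$ and $K$ form a finite group acting freely on
$K$. So $\rho$ and $\rho'$ generate a cyclic group. We note that by
\eqref{mura} a period of the unknot has linking number 1.

\medskip
3) \emph{The axes coincide.}
Suppose $h\ne h'$. Then the groups generated by $\rho$ and $\rho'$ meet
trivially. The rotation $\rho'$ preserves $h$, and it preserves its orientation
because $\lk(K,h)\ne0$. So it has no fixed point on $h$, and it descends to a
period $d$ of $L$. The symmetry group of a hyperbolic two-bridge link
complement is $(\Z/2)^2$, $(\Z/2)^3$ or dihedral of order 8 (\cite{SW}, see
\cite[Section 4]{MW}). Hence $d\le4$.

The unknot $K/\rho$ links $h'/\rho$ once, so $s'=|\lk(K,h')|=k$. In the same
way $s=d\,|\lk(K/\rho',h/\rho')|$, so $d$ divides $s$. By Theorem \ref{ds} we
have $2g_4(K)\le(k-1)(d-1)$. With \eqref{benn} this gives
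\[
(k-1)(s-d)\le2k .
\]
But $s-d\ge3$. If $s-d=3$, then $s=6$ and $k\ge5$. If $s-d=4$, then $s$ is 6 or
8 and $k\ge3$. The inequality fails in both cases, and also if $s-d\ge5$.

\medskip
4) So $h=h'$ and $s'=s$. If $d$ did not divide $k$, the unknot $K/\rho$ would
have a period with linking number $s$. Hence $d\mid k$ and
$K^{(d)}=R(\eps,k/d)$. This knot is slice, so $d=k$ by \eqref{benn}. Therefore
$L$ is the closure of $W_q(\eta)$ together with its axis, and Morton's theorem
finishes the proof.
\end{proof}

We can now answer the conjecture of \cite{LO}.

\begin{Thm}\label{rosette}
Let $s,k\ge2$ be coprime.

a) If $s\le5$, every $R(\eps,k)$ is a cylinder knot.

b) If $s\ge6$, $k\le2s$ and $\eps$ is exceptional, then $R(\eps,k)$ is not a
cylinder knot.

c) If $k>2s$ and $n=k$ satisfies \eqref{range}, every $R(\eps,k)$ is a cylinder
knot.

\noindent
In particular, for prime $k$ all knots $R(\eps,k)$ on $s$ strings are cylinder
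knots if and only if $s\le5$ or $k>2s$.
\end{Thm}

\begin{proof}
Part a) is Proposition \ref{small}, and c) is Theorem \ref{iff} with $q=0$.

For b) suppose that $R(\eps,k)$ is a cylinder knot with braid $D(q,\eta)$,
where $q=a/c$. By Lemma \ref{rigid} it has $s$ strings, $n=ck$, and $W_q(\eta)$
is conjugate to $W_0(\eps)^{\pm1}$. So $W_q(\eta)$ has exponent sum $\pm(s-3)$.
Since $n>2s\ge k$, we have $c>1$.

For $0<v<c$ we have $\lambda_{2c-v}=-\lambda_v$. So only the letters with $v=0$
and $v=c$ contribute to the exponent sum, with exponents $1$ and $(-1)^a$. For
even $c$ they cancel, hence $c$ is odd. By Lemma \ref{moves} b) we may choose
the pair $(q,\eta)$ so that $0<q<1$, $a$ is even and $\sum_b\eta_b\ge0$. The
exponent sum is then $\sum_b\eta_b$, so $\eta$ has exactly one negative entry.
This contradicts Proposition \ref{nonconj}.
\end{proof}

\begin{Ex}
The closure of $(\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5\sigma_6^{-1})^2$ is
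the two-bridge knot $8_2$. It has period 2 with linking number 7 and trivial
quotient. So it satisfies the necessary conditions of \cite{LO}, and its
quotient is doubly slice. Nevertheless it is not a cylinder knot.
\end{Ex}

For composite $n$ between $2s$ and $s(\log2s)^{C'}$ we have in general only the
finite test of Theorem \ref{iff}, and no closed formula for the number of
cylinder braids. For $s\ge6$ and composite $k$ in the same range, Theorem
\ref{rosette} in general leaves open which $R(\eps,k)$ are cylinder knots.
Theorem \ref{few} shows that a condition beyond $n\ge2s+1$ is needed in Theorem
\ref{count}.

\begin{Que}
Is there a constant $C_0$ such that every pair $(q,\eta)$ is admissible
whenever $n\ge C_0s$?
\end{Que}

\end{document}
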